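\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\bH{\mathbb H}
\def\CP{\mathbb{CP}} \def\RP{\mathbb{RP}}
\def\cF{\mathcal F} \def\cG{\mathcal G} \def\cW{\mathcal W}
\def\Hom{\operatorname{Hom}} \def\Ad{\operatorname{Ad}} \def\vol{\operatorname{vol}}
\def\SO{\operatorname{SO}} \def\SL{\operatorname{SL}}
\def\e{\varepsilon}

\title{Conservation laws for null geodesics and the uniformization of self-dual neutral four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed self-dual four-manifolds of signature $(--++)$ which are
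\emph{conservative}, meaning that the null geodesic flow preserves a smooth volume
and transports polarization vectors boundedly. We show that such a manifold is
Zollfrei, or aspherical with virtually nilpotent fundamental group, or homotopy
equivalent to a compact quotient of $\bH^2\times\bH^2$. In particular, a self-dual
metric on a closed simply connected four-manifold is Zollfrei if and only if it is
conservative. We assume neither symmetry nor closeness to the standard metric.
On $S^2\times S^2$, bounded transport along null geodesics is already sufficient.
\end{abstract}

\noindent
{\it Mathematics Subject Classifications} (2020): 53C28, 53C50, 53C12, 53C24.\\
{\it Keywords}: self-dual metric, neutral signature, Zollfrei metric, null geodesic,
$\beta$-surface, uniformization.

\section{Introduction}

An indefinite conformal structure is called {\it Zollfrei} if all of its null geodesics
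are embedded circles \cite{Gu}. For self-dual structures of signature $(--++)$, this is
the global condition on which the twistor theory of C.~LeBrun and L.~J.~Mason rests.
They proved the following in \cite{LM}:
\begin{itemize}
\item a Zollfrei self-dual four-manifold is homeomorphic to $S^2\times S^2$ or to its
 quotient by the double antipodal map,
\item the Zollfrei condition is open among self-dual metrics, and
\item near the standard one, the self-dual conformal structures on $S^2\times S^2$
 correspond to totally real embeddings $\RP^3\hookrightarrow\CP^3$.
\end{itemize}

Much less is known far from the standard structure. K.~P.~Tod \cite{Tod} and
H.~Kamada \cite{Ka} constructed large families of $S^1$-invariant self-dual metrics on
$S^2\times S^2$, and F.~Nakata \cite{Na} proved that these are Zollfrei by writing down
their twistor spaces. His argument depends on the circle action. There are also closed
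self-dual manifolds which are not Zollfrei, such as flat tori and products of hyperbolic
surfaces, and the problem of finding topological restrictions is raised by M.~Dunajski
and S.~West \cite[\S6.1]{DW}. We are thus led to two questions:
\begin{itemize}
\item Which self-dual metrics on $S^2\times S^2$ are Zollfrei?
\item Which other closed four-manifolds carry self-dual metrics of signature $(--++)$?
\end{itemize}

We approach both through geometric optics. A light ray has a frequency and a
polarization, and in indefinite signature either can be amplified without bound, even on
a closed manifold. We call a metric {\it bounded} if this does not happen, and
{\it conservative} if in addition the null geodesic flow preserves a smooth volume
(Definition \ref{Def:cons}). These conditions are conformally invariant, and they do not
require any geodesic to close up. Our main result (Theorem \ref{Thm:main}) is that a
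closed, space-time orientable, conservative self-dual manifold is of exactly one of three
types:
\begin{itemize}
\item it is Zollfrei, and homeomorphic to $S^2\times S^2$,
\item it is aspherical with virtually nilpotent fundamental group, or
\item it is homotopy equivalent to a compact quotient of the product
 $\bH^2\times\bH^2$ of two hyperbolic planes.
\end{itemize}
Conversely, Zollfrei metrics are conservative. So on every manifold which is not
aspherical we obtain a necessary and sufficient condition for the LeBrun-Mason theory to
apply. We do not decide whether {\it every} self-dual metric on $S^2\times S^2$ is
Zollfrei. We do show that a counterexample must fail to be bounded
(Theorem \ref{Thm:bounded}).

In Section \ref{Sect:beta} we express our conditions in terms of the foliation by
$\beta$-surfaces. In Section \ref{Sect:conj} we prove that, for a bounded metric, a
single pair of conjugate points forces all null geodesics to close. In Section
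\ref{Sect:energy} we show that a conservative metric without conjugate points has only
Euclidean and hyperbolic $\beta$-surfaces. Section \ref{Sect:unif} turns this
information on single surfaces into a description of the manifold.

Several ideas come from other settings. Proving convexity by filling in triangles follows
Y.~Carri\`ere's work on affine manifolds \cite{Carr}. Section \ref{Sect:conj} also uses
foliation cycles in the sense of D.~Sullivan \cite{Su} and a theorem of A.~Connes
\cite{Co}. Deducing local homogeneity from the invariance of tensors under hyperbolic
dynamics goes back to \'E.~Ghys \cite{Gh} and M.~Kanai \cite{Kan}.

\section{$\beta$-surfaces and parallel transport}\label{Sect:beta}

\paragraph{Conventions}
Throughout, $M$ is a closed connected four-manifold and $g$ is a smooth self-dual metric
of signature $(--++)$. We assume that $(M,g)$ is space-time orientable. This is automatic
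if $M$ is simply connected, and it always holds on a finite cover. Let $p:F\to M$ be the
circle bundle of $\beta$-planes. By self-duality, $F$ has a two-dimensional foliation
$\cF$ whose leaves project to immersed, totally null, totally geodesic surfaces, the
{\it $\beta$-surfaces} \cite[\S3]{LM}. Each null geodesic lifts to a unique leaf, and we
simply call these lifts the {\it geodesics} of the leaves.

Choose a $g$-orthogonal splitting $TM=T_+\oplus T_-$ into definite subbundles, and put
$h=g|_{T_+}-g|_{T_-}$. Unless stated otherwise, lengths and areas on $M$ and on the
leaves refer to the Riemannian metric $h$. The leaves are complete and have bounded
geometry. We write $x\asymp y$ when $x/y$ is bounded above and below by positive
constants.

Orient $T_\pm$ so that the $\beta$-planes are the graphs of the orientation preserving
isometries $T_+\to T_-$. Let $J$ be the rotation by a right angle in both summands, and
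orient $M$ by $J$. Then the $\beta$-planes are complex lines, and two distinct ones at a
point meet transversely and positively. If $a,b$ are the Euler classes of $T_+,T_-$, and
$\chi,\tau$ are the Euler characteristic and the signature of $M$, then
\begin{equation}\label{eq:classes}
 c_1(J)=a+b,\qquad (a\pm b)^2=3\tau\pm2\chi,\qquad e(T\cF)=p^*a=p^*b .
\end{equation}

\paragraph{The normal bundle}
Put $E=TF/T\cF$, and let $\ell\subset E$ be the oriented line bundle given by the fibers
of $p$. We write $\ell^\perp\subset E^*$ for its annihilator. The bundle $E$ carries the
Bott connection, which is flat along the leaves. Over the universal cover $\tilde L$ of a
leaf $L$, we use it to identify all fibers with one vector space $E_L$.

Fix a smooth Euclidean metric on $E$. Each $y\in\tilde L$ then gives a line
$\ell_y\subset E_L$ and a norm $|\cdot|_y$ on $E_L$ and its tensor spaces. Let $\delta(y)$
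be the positive ray of $\ell_y$. We regard $\delta$ as a map to the sphere $S^2$ of rays in
$E_L$, with the round metric of an auxiliary norm.

\begin{Lem}\label{Lem:basic}
\begin{enumerate}
\item The map $k\mapsto\xi_k=g(k,p_*\,\cdot\,)$ is an isomorphism $T\cF\to\ell^\perp$.
 Along an affinely parametrized geodesic $\gamma$, the covector $\xi_{\dot\gamma}$ is parallel.
\item The differential of $y\mapsto\ell_y$ is a smooth bundle isomorphism
 $T\cF\to\Hom(\ell,E/\ell)$ over $F$. Hence $\delta$ is a local diffeomorphism which sends
 geodesics to great circles.
\item There is a smooth isomorphism $\det E\cong(\wedge^2T^*\cF)^{\otimes2}$ which takes the
 Bott connection to the Levi-Civita connection.
\item Two points of a geodesic are conjugate in $(M,g)$ if and only if their lines $\ell_y$
 coincide.
\end{enumerate}
\end{Lem}
\begin{proof}
For $v\in E_L$, let $\varphi_v$ be the one-form $g(p_*v,\cdot)$ on $\tilde L$. It is shown in
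\cite[\S3]{LM} that $v\mapsto\varphi_v$ is an isomorphism onto the solutions of
$\nabla\varphi=\frac12d\varphi$, and that for a solution, $\nabla d\varphi$ is a curvature
term linear in $\varphi$. Thus $v\mapsto(\varphi_v,d\varphi_v)$ identifies $E$ with
$T^*\cF\oplus\wedge^2T^*\cF$, and $\ell$ with the second summand. The diagonal blocks of the
Bott connection are the Levi-Civita connections, and the block from $\ell$ to $E/\ell$ is
interior multiplication up to a constant. This gives {\it 1}, {\it 2} and {\it 3}.

For {\it 4}, let $k=\dot\gamma$, and let $w$ be parallel along $\gamma$ with $k,w$ spanning the
$\beta$-plane. The Jacobi operator is self-adjoint on the Lorentzian plane
$k^\perp/\langle k\rangle$, and it preserves the null line of $w$. So it is triangular with
equal diagonal entries, and conjugate points are the pairs of zeros of non-trivial solutions
of one scalar equation. Its solutions are the functions $\varphi_v(w)$ with
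$v\in\ker\xi_k$. Such a function vanishes at $y$ exactly when $v\in\ell_y$.
\end{proof}

\paragraph{Conservative metrics}
Along a null geodesic with tangent $k$, the Levi-Civita connection acts on the line
$\langle k\rangle$ and on the {\it screen} $k^\perp/\langle k\rangle$. In optics these two
actions govern frequency and polarization.

\begin{Def}\label{Def:cons}
The metric $g$ is {\it bounded} if the parallel transports of $\langle k\rangle$ and of
$k^\perp/\langle k\rangle$ along all null geodesic segments have uniformly bounded $h$-norm.
An {\it energy} is a smooth positive function $H$ on the non-zero null vectors which is
positively homogeneous of degree one and constant along null geodesics. We call $g$
{\it conservative} if it is bounded and has an energy.
\end{Def}

These notions do not depend on $h$, nor on the choice of $g$ in its conformal class. An
energy already bounds the transport of $\langle k\rangle$. The two null lines of the screen
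are parallel and dual to each other. So $g$ is bounded exactly when $|k|$ and $|k\wedge w|$
vary by bounded factors along geodesics, with $w$ as above. By Lemma \ref{Lem:basic}, this
means that
\begin{equation}\label{eq:bounded}
 |\xi|_y\asymp|\xi|_{y'}\quad\text{and}\quad|\nu|_y\asymp|\nu|_{y'}
 \qquad(0\ne\nu\in\det E_L)
\end{equation}
with uniform constants, whenever $y,y'$ lie on a geodesic with covector $\xi$.

We regard an energy as a function on $\ell^\perp\setminus0$. If $P$ is a local leaf space of
$\cF$, the natural map $\ell^\perp\setminus 0\to T^*P$ is a submersion whose fibers are
geodesics. So $H$ descends locally to an open cone in $T^*P$. The compact six-manifold
$N=\{H=1\}$ is the bundle of null rays, and the tautological one-form $\theta$ on $N$ is
locally the pull-back of a contact form on $\{H=1\}\subset T^*P$. The product of
$\theta\wedge(d\theta)^2$ with arclength is therefore a smooth volume invariant under the
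unit speed geodesic flow on $N$. Dividing $H$ by a positive function on $N$ multiplies
$\theta\wedge(d\theta)^2$ by the cube of that function. So, conversely, every smooth invariant
volume comes from an energy.

\begin{Lem}\label{Lem:necessary}
If $g$ is Zollfrei, then it is conservative.
\end{Lem}
\begin{proof}
All leaves are spheres by \cite[\S5]{LM}. By Reeb stability they are the fibers of a
fibration $F\to P$. A Riemannian metric on $P$ gives a smooth parallel metric on $E$. Then
\eqref{eq:bounded} holds, and the dual norm is an energy.
\end{proof}

\section{Conjugate points}\label{Sect:conj}

In this section $g$ is bounded. We first determine the possible shapes of a leaf.

\paragraph{Convexity}

\begin{Lem}\label{Lem:compare}
Let $K\subset\tilde L$ be compact. On the set of $y\in\tilde L$ such that every geodesic
through $y$ meets $K$, the metric $h$ is uniformly comparable with the pull-back of the
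round metric by $\delta$.
\end{Lem}
\begin{proof}
On $K$, the norms $|\cdot|_y$ are comparable with the auxiliary norm of $E_L$. By
\eqref{eq:bounded}, the same is true at the points in question for the norms induced on
$\ell_y^\perp$ and on $\det E_L$. Hence it is true for the norms induced on $E_L/\ell_y$ and on
$\ell_y$. Now apply {\it 2} of Lemma \ref{Lem:basic}.
\end{proof}

\begin{Prop}\label{Prop:convex}
If a leaf $L$ contains a pair of conjugate points, then $L$ is a sphere and $\delta$ is a
diffeomorphism onto $S^2$. Otherwise $\delta$ is a diffeomorphism of $\tilde L$ onto a convex
open subset of a hemisphere. In both cases, any two points of $\tilde L$ lie on a geodesic.
\end{Prop}
\begin{proof}
Suppose first that there are conjugate points. Then some geodesic segment $c_0$ from $x$ to
$x'$ has round length $\pi$. Let $c_s$ be the geodesic leaving $x$ at round angle $s$ from
$c_0$, and let $I$ be the set of $s$ for which $c_s$ reaches $x'$ at round length $\pi$. Since
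$\delta$ is a local diffeomorphism, $I$ is open.

Assume $[s_0,s_1)\subset I$ with $s_1-s_0<\pi$. The segments $c_s$ with $s_0\le s<s_1$ lift a
half-open lune to $\tilde L$. Every great circle through a point of this lune reaches
$\delta(c_{s_0})$ without leaving it. By Lemma \ref{Lem:compare} with $K=c_{s_0}$, the
$h$-lengths of the $c_s$ are bounded. They therefore converge as $s\to s_1$, and $s_1\in I$.
Thus $I$ contains all angles, and the $c_s$ give a section of $\delta$ over $S^2$. So $\delta$
is a diffeomorphism, and $L=\tilde L$ because $L$ is oriented.

Suppose next that there are no conjugate points, so that all geodesic segments have round
length less than $\pi$. Fix $x\in\tilde L$. The set of points joined to $x$ by a segment is
open, and the segment depends continuously on its endpoint. To see that this set is closed,
let $y_t$, $0\le t\le1$, be a geodesic segment such that $[x,y_t]$ exists for $t<1$. We must
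show that $[x,y_1]$ exists.

This is clear if $\delta(x)$ lies on the great circle containing the $\delta(y_t)$. Otherwise
the segments $[x,y_t]$ lift a convex spherical triangle with one side removed. A great circle
through a point of the lifted part reaches one of the other two sides within that part. Lemma
\ref{Lem:compare} with $K=[x,y_0]\cup[y_0,y_1]$ bounds the lengths of the $[x,y_t]$, so they
converge to a segment $[x,y_1]$.

Hence any two points are joined by a segment of round length less than $\pi$, which proves the
assertion.
\end{proof}

\paragraph{A symplectic form}
By Proposition \ref{Prop:convex}, the second estimate in \eqref{eq:bounded} holds for
{\it all} $y,y'\in\tilde L$. In particular, $\det E$ has trivial holonomy along the leaves. On
each leaf, take the positive parallel section $\mu$ of $\det E^*$ with $\sup|\mu|=1$. This
defines a Borel section over $F$ with $|\mu|\asymp1$, that is, a transverse invariant measure
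of $\cF$. We also regard $\mu$ as a closed three-form with bounded coefficients.

\begin{Lem}\label{Lem:tame}
There is a symplectic form $\omega$ which tames $J$ and is cohomologous to the fiber integral
$p_*\mu$.
\end{Lem}
\begin{proof}
The two-form $p_*\mu$ is closed and has bounded coefficients. For $v\in T_xM$ we have
\[
 (p_*\mu)(v,Jv)\asymp\int_{\beta\in p^{-1}(x)}|v\bmod\beta|^2\,d\beta\asymp|v|^2 .
\]
A sufficiently fine de Rham regularization is smooth, lies in the same class, and still tames
$J$.
\end{proof}

\paragraph{Spherical leaves}

\begin{Prop}\label{Prop:sphere}
If one leaf is a sphere, then $g$ is Zollfrei.
\end{Prop}
\begin{proof}
The union of the spherical leaves is open by Reeb stability. On a component of this union, the
integral of $\omega$ over a leaf is constant, so the areas of the leaves are bounded.

Suppose that a boundary point of the component lies on a leaf $L$ which is not a sphere. Then
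$\tilde L$ has infinite area, and it contains compact disks of arbitrarily large area on which
$\delta$ is an embedding. Such a disk lifts to the nearby spherical leaves. The lifts are
injective, since their developing maps are $C^1$-close to an embedding. This contradicts the
area bound. Hence all leaves are spheres, and they are the fibers of a fibration $F\to P$ over
a closed oriented three-manifold.

All geodesics are now great circles, so it remains to prove that the leaves embed in $M$. By
\eqref{eq:classes}, a $\beta$-sphere $S$ has $a\cdot S=b\cdot S=2$ and normal Euler number $2$.
Hence
\[
 S\cdot S=2+2d,
\]
where $d\geq0$ is its number of double points. The same holds in the universal cover
$\tilde M$, where the $\beta$-spheres are again homologous to each other. So any two of them
meet. As they cover $\tilde M$ and have bounded diameter, $\tilde M$ is compact.

Assume for the moment that $M$ is simply connected. The Leray-Hirsch theorem for $F\to P$ and
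Poincar\'e duality on $P$ give $b_2(F)=b_1(F)+1$. The Gysin sequence of $F\to M$ gives
$b_2(F)-b_1(F)=b_2(M)-1$. So $b_2(M)=2$ and $\chi=4$. Since $(a-b)^2=3\tau-8<0<S\cdot S$, the
intersection form is Lorentzian. Hence $\tau=0$ and $(a+b)^2=8$. The reversed Cauchy-Schwarz
inequality gives
\[
 16=\big((a+b)\cdot S\big)^2\ \geq\ 8\,S\cdot S=16+16d,
\]
so $d=0$.

In general, this applies to $\tilde M$. A deck transformation fixes $a$ and $b$, which span
$H^2(\tilde M;\R)$. It therefore has Lefschetz number $4$ and is the identity. Thus
$M=\tilde M$.
\end{proof}

\begin{Thm}\label{Thm:bounded}
Let $g$ be a bounded self-dual metric on a closed space-time orientable four-manifold $M$.
\begin{enumerate}
\item Either $g$ is Zollfrei, or no null geodesic has conjugate points.
\item If $M$ is diffeomorphic to $S^2\times S^2$, then $g$ is Zollfrei.
\end{enumerate}
\end{Thm}
\begin{proof}
Statement {\it 1} follows from Propositions \ref{Prop:convex} and \ref{Prop:sphere}.

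Every symplectic form on $S^2\times S^2$ is diffeomorphic to a product form. This is due to
Gromov, McDuff, Taubes, Li-Liu and Lalonde-McDuff; see \cite[Example 3.5]{Sa}. Hence
$c_1(J)\cdot[\omega]>0$ in the case {\it 2}. By \eqref{eq:classes}, the average Euler
characteristic of the leaves is
\[
 \langle e(T\cF),\mu\rangle=\tfrac12\,c_1(J)\cdot[\omega]>0 .
\]
By Connes' theorem \cite{Co,Can}, a compact oriented surface lamination has a spherical leaf if
it has a transverse invariant measure of positive Euler characteristic. Now apply Proposition
\ref{Prop:sphere}.
\end{proof}

\section{The energy on a $\beta$-surface}\label{Sect:energy}

In this section $g$ is conservative with energy $H$, and has no conjugate points. We show that
each leaf is either hyperbolic or Euclidean.

\paragraph{Invariant tensors}
Let $\cG\subset E_L^*$ be the connected open cone of the non-zero covectors which annihilate
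some $\ell_y$. By convexity, each $\xi\in\cG$ determines a single geodesic of $\tilde L$. So $H$
is a smooth function on $\cG$. Put $W=\ker\xi$. By homogeneity, the derivatives of $H$ at $\xi$
give tensors
\[
 H'\in E_L,\qquad B=H''\in S^2W,\qquad A=(H^2)'''\in S^3W,
\]
and $\xi(H')=H(\xi)$. They are fiber derivatives on the local cotangent bundles $T^*P$, so they
define smooth sections of vector bundles over the compact manifold $N$. Consequently
{\it they are bounded, and they are parallel along geodesics}.

\begin{Lem}\label{Lem:diverge}
Let $v_1,v_2$ be a basis of $W$, and let $|\cdot|_t$ be the norm at arclength $t$ along the
geodesic of $\xi$. Then $|v_1\wedge v_2|_t\asymp1$, and $|v_1|_t+|v_2|_t\to\infty$ as
$t\to\infty$.
\end{Lem}
\begin{proof}
The first assertion follows from \eqref{eq:bounded}. If the second fails, there are
$t_n\to\infty$ such that the norms on $W$ for $t\in[t_n,t_n+1]$ are uniformly comparable with a
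fixed norm. By {\it 2} of Lemma \ref{Lem:basic}, $\delta$ then turns through a definite angle
on each of these intervals. This is impossible, since the round length of the geodesic is at
most $\pi$.
\end{proof}

\paragraph{Hyperbolic leaves}
Put $\e=|\det\frac12(H^2)''|^{1/2}$, measured with the metric of $E$. This is a continuous
function on $N$, which vanishes exactly where $B$ is degenerate on $W^*$.

\begin{Prop}\label{Prop:hyp}
Suppose that $B$ is non-degenerate at one point of $\cG$. Then $H^2$ is the restriction of a
quadratic form $q^*$ of signature $(++-)$ on $E_L^*$. The map $\delta$ identifies $\tilde L$ with
the hyperbolic plane of future timelike rays of the dual form $q$. Moreover $\e$ is bounded below
on $L$, and with constants independent of $L$,
\begin{equation}\label{eq:eps}
 |\vol_q|\asymp\e^{-1},\qquad\text{hyperbolic metric}\asymp\e^2h .
\end{equation}
\end{Prop}
\begin{proof}
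The set $\{\e>0\}\subset N$ is open and invariant under the geodesic flow. By the Poincar\'e
recurrence theorem, recurrent points are dense in it. Take such a point, with return times
$t_n\to\infty$.

If $B$ were definite, then $B=\pm(v_1^2+v_2^2)$, and $v_1,v_2$ would be bounded together with
$B$. This contradicts Lemma \ref{Lem:diverge}. So $B=v_1v_2$. As $B$ is bounded and
$|v_1\wedge v_2|_t\asymp1$, we have $|v_1|_t|v_2|_t\asymp1$, and the angle between $v_1$ and
$v_2$ is bounded below. After relabeling and passing to a subsequence, $|v_1|_{t_n}\to\infty$.
Writing $A=\sum_{j=0}^3c_jv_1^jv_2^{3-j}$, we obtain
\[
 |A|_{t}\asymp\sum_{j=0}^3|c_j|\,|v_1|_t^{\,2j-3}.
\]
Since $A$ is bounded, $c_2=c_3=0$. Hence $|A|_{t_n}\to0$, and recurrence gives $A=0$. By
continuity, $A$ vanishes on the whole of $\{\e>0\}$.

So $H^2$ is locally a quadratic form on the part of $\cG$ where $B$ is non-degenerate. The
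determinant of $(H^2)''$ is constant on each component of this part, so each component is closed
in $\cG$. Hence $H^2=q^*$ on $\cG$. The signature is $(++-)$ because $B$ is indefinite.

The form $q^*$ is uniformly positive on $\ell_y^\perp$, so $\ell_y$ is timelike, and the metric
induced by $q$ on $E/\ell$ is comparable with the fixed one. As $|\vol_q|\asymp\e^{-1}$, a unit
vector of $\ell$ has $q$-length $\asymp\e^{-1}$. Now {\it 2} of Lemma \ref{Lem:basic} gives
\eqref{eq:eps}. The tensor $\det q^*$ is parallel, so $\e$ varies by a bounded factor along $L$.
The hyperbolic metric is therefore complete on $\tilde L$, and $\delta$ is onto.
\end{proof}

We call such a leaf {\it hyperbolic}, and any other leaf {\it Euclidean}. Note that $\e$ is now a
continuous function on $F$, and that the hyperbolic leaves fill the open set $\{\e>0\}$.

\paragraph{Euclidean leaves}

\begin{Prop}\label{Prop:euc}
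Let $L$ be Euclidean, and let $\Pi\subset E_L$ be the space of the $v$ with
$\sup_y|v|_y<\infty$.
\begin{enumerate}
\item $\Pi$ is a plane complementary to every $\ell_y$, and it is spanned by the vectors
 $H'(\xi)$ with $\xi\in\ell_y^\perp\setminus0$.
\item The function induced by $H$ on $\Pi^*\cong\ell_y^\perp$ does not depend on $y$.
\item Let $r(y)$ be the intersection of $\ell_y$ with a fixed affine plane parallel to $\Pi$ and
 distinct from it. Then $|r(y)|_y\asymp1$, and $r$ is a bi-Lipschitz diffeomorphism of $\tilde L$
 onto this plane.
\end{enumerate}
\end{Prop}
\begin{proof}
We have $\dim\Pi\le2$ by Lemma \ref{Lem:diverge}. The Hessian $B$ has rank at most one on $\cG$.
Consider $\xi$ with $B=\pm v^2\ne0$. By the lemma of Hartman and Nirenberg \cite[Lemma 2]{HN} on
gradient maps of degenerate rank, $H'$ is constant on the component of $\cG\cap v^\perp$
containing $\xi$.

The vector $v$ lies in no $\ell_y$. Otherwise this component would be $v^\perp\setminus0$, and
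$H$ would be both linear and positive there. Therefore the covectors annihilating both $v$ and
$\ell_y$ form a line depending continuously on $y\in\tilde L$, and the component contains a
covector in $\ell_y^\perp$ for every $y$. Since $H'$ is bounded on $N$, it follows that
$H'(\xi)\in\Pi$.

The map $H'\bmod\Pi$ thus vanishes on the open set $\{B\ne0\}$, and its derivative vanishes on
$\{B=0\}$. So it is constant on $\cG$. The set $\{B\neq0\}$ is not empty, because $H$ is not
linear. Hence $H'$ takes all its values in $\Pi$. As $\xi(H'(\xi))>0$ for every non-zero
$\xi\in\ell_y^\perp$, these values span $E_L/\ell_y$. This proves {\it 1}. It also shows that $H$
is locally invariant under translation by $\Pi^\perp$, which gives {\it 2}.

By {\it 2}, a fixed non-zero $v\in\Pi$ has $|v\bmod\ell_y|_y\asymp1$. So the norms on $\Pi$ are
comparable with a fixed one, and $\Pi$ is uniformly transverse to $\ell_y$. Since the norms on
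$\det E_L$ are comparable, $|r(y)|_y\asymp1$. By {\it 2} of Lemma \ref{Lem:basic}, $dr$ and its
inverse are bounded. Completeness of $\tilde L$ gives {\it 3}.
\end{proof}

In particular, parallel transport in $E$ and $E^*$ grows at most linearly along the geodesics of
a Euclidean leaf. In a hyperbolic leaf it grows exponentially.

\section{Uniformization}\label{Sect:unif}

\paragraph{Main theorem}

\begin{Thm}\label{Thm:main}
Let $g$ be a conservative self-dual metric of signature $(--++)$ on a closed connected space-time
orientable four-manifold $M$. Then exactly one of the following holds.
\begin{enumerate}
\item[{\rm(S)}] The metric $g$ is Zollfrei, and $M$ is homeomorphic to $S^2\times S^2$.
\item[{\rm(E)}] Every $\beta$-surface is projectively covered by the affine plane, and $M$ is
 aspherical with virtually nilpotent fundamental group.
\item[{\rm(H)}] Every $\beta$-surface is projectively covered by the hyperbolic plane, the
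 foliation $\cF$ is transversely modeled on anti-de Sitter three-space, and $M$ is homotopy
 equivalent to a compact quotient of $\bH^2\times\bH^2$.
\end{enumerate}
\end{Thm}

All three cases occur. Indeed, the difference of the metrics of two closed oriented surfaces of
equal constant curvature is conformally flat. It is conservative because $h$ can be chosen
parallel.

By Theorem \ref{Thm:bounded} and \cite[Theorem B]{LM}, we may assume in the proof that there are
no conjugate points. We show that one hyperbolic leaf implies (H), and that otherwise (E) holds.

\paragraph{The hyperbolic case}
Let $F_0$ be a component of $\{\e>0\}$, and let $N_0$ be the part of $N$ over $F_0$. On $F_0$, the
form $q$ is a smooth transverse Lorentz metric for $\cF$.

\begin{Lem}\label{Lem:constant}
The metric $q$ has constant curvature.
\end{Lem}
\begin{proof}
The closure of a leaf $L\subset F_0$ is a compact subset of $F_0$, since $\e$ is bounded below on
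$L$. Hence the transverse Ricci tensor, which is parallel along $L$, is bounded in the norms
$|\cdot|_y$. These norms are comparable with the definite norms determined by $q$ and $\ell_y$,
and $\ell_y$ runs through all timelike lines. So the Ricci tensor has a bounded orbit under
$\SO_0(2,1)$, and is therefore a multiple of $q$. An Einstein metric in dimension three has
constant curvature.
\end{proof}

Let $X$ be the simply connected model of $q$, which is Minkowski, de Sitter or anti-de Sitter
space. Write $X=G/G_0$, where $G$ is respectively
\[
 \widetilde{\SL}(2,\R)\ltimes\R^3,\qquad\SL(2,\C),\qquad
 \widetilde{\SL}(2,\R)\times\widetilde{\SL}(2,\R),
\]
and $G_0$ is the connected subgroup with Lie algebra $\mathfrak{so}(2,1)$.

A point $(z,\xi)\in N_0$ determines an oriented $q$-orthonormal frame whose timelike vector spans
$\ell_z$ and whose first spacelike vector is dual to $\xi$. Since $\delta$ is a local
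diffeomorphism, this identifies $N_0$ locally with the frame bundle of a local leaf space. The
structure equations then realize the Lie algebra $\mathfrak g$ of $G$ by vector fields which
trivialize $TN_0$. The fields in $\mathfrak{so}(2,1)$ are complete, because the leaves are complete
hyperbolic surfaces.

\begin{Lem}\label{Lem:homog}
We have $N_0=\Gamma\backslash G$ for a discrete subgroup $\Gamma$, and $G_0$ acts along the leaves.
\end{Lem}
\begin{proof}
Using a partition of unity, choose a smooth vector field $Y$ on the whole of $N$ with
$\theta(Y)=1$ and $i_Yd\theta=0$. It is a lift of the local Reeb fields. Its flow is complete and
preserves $\theta$, so it permutes the geodesics and conjugates their linearized holonomies.

The normal bundle of the geodesic foliation of $N$ is an extension of $E$ by an invariant subbundle
of $E^*$. So the linearized holonomy grows polynomially along the geodesics of Euclidean leaves,
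and exponentially along those of hyperbolic leaves. Hence the flow of $Y$ preserves $\{\e>0\}$, and
so it preserves $N_0$.

Let $Y_0\in\mathfrak g$ be the translation along the first spacelike vector, and let
$Z_0\in\mathfrak{so}(2,1)$ be the boost fixing that vector. The orbits of $Z_0$ are the geodesics of
the leaves. The field $Y_0$ lifts the geodesic spray of $q$, which is the Reeb field of
$\{H=1\}\subset T^*P$. Thus $Y=Y_0+uZ_0$ for a smooth function $u$ on $N_0$, and $[Y_0,Z_0]=0$. If
$c(t)$ is an integral curve of $Y$, then moving $c(t)$ by the flow of $Z_0$ for time
$-\int_0^tu(c(s))\,ds$ gives an integral curve of $Y_0$. So $Y_0$ is complete.

The complete fields $Y_0$ and $\mathfrak{so}(2,1)$ generate $\mathfrak g$. By Palais' theorem
\cite{Pa}, $\mathfrak g$ integrates to a right action of $G$. This action is locally free, and it is
transitive because $N_0$ is connected.
\end{proof}

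\begin{Lem}\label{Lem:all}
We have $F_0=F$. In particular, $\Gamma$ is cocompact.
\end{Lem}
\begin{proof}
The Haar measure of $N_0$ is the product of $\vol_q$, the hyperbolic area of the leaves, and the
angle in the fibers of $N_0\to F_0$. By \eqref{eq:eps}, its density with respect to a smooth volume
of $N$ is $\asymp\e^{-1}\e^2=\e$. So its total mass is finite.

The function $f=\mu/\vol_q$ satisfies $f\asymp\e$, so it lies in $L^2(\Gamma\backslash G)$. It is
constant along the leaves, and hence fixed by $G_0$. By Mautner's lemma (see \cite{Mo}), a vector in
a unitary representation which is fixed by an element is also fixed by every subgroup contracted
under conjugation by that element. Each null translation is contracted by a boost, and the null
translations together with $G_0$ generate $G$. So $f$ is constant almost everywhere.

The continuous function $\e$ is therefore bounded below on $F_0$. Hence $F_0$ is closed in $F$.
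\end{proof}

\begin{Prop}\label{Prop:H}
If there is a hyperbolic leaf, then {\rm(H)} holds.
\end{Prop}
\begin{proof}
We have $\Gamma=\pi_1(N)$. The bundle $N\to M$ is the product of the unit circle bundles of $T_\pm$,
so it is a principal $T^2$-bundle. Hence the image $\Lambda$ of $\pi_1(T^2)$ is central in $\Gamma$.

Let $\lambda\in\Lambda$. The function $x\mapsto\Ad(x^{-1}\lambda x)$ on $G$ descends to the compact
space $\Gamma\backslash G$, so it is bounded. Thus $\Ad\lambda$ commutes with every conjugate of a
boost, since these are diagonalizable over $\R$ in the adjoint representation. They generate $G$, and
$\mathfrak g$ has trivial center. So $\lambda$ is central in $G$.

Take a loop in $T^2$ which projects to a fiber of $p$, traversed once, and let $\lambda_1$ be its
class. The loop develops to a timelike curve in $X$ from a point to its image under $\lambda_1$. None
of the three models contains a closed timelike curve. So no non-zero power of $\lambda_1$ acts
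trivially on $X$. In the Minkowski and de Sitter cases the center of $G$ lies in $G_0$ and acts
trivially on $X$. Hence $X$ is anti-de Sitter space and $G=\widetilde{\SL}(2,\R)^2$.

The fiber of $N\to F$ is an orbit of the rotation subgroup of $G_0\cong\widetilde{\SL}(2,\R)$. Its
class $\lambda_2$ has infinite order and acts trivially on $X$. Therefore $\pi_1(T^2)$ injects into
$\Gamma$. As $G$ is contractible, the homotopy sequence of $N\to M$ shows that $M$ is aspherical with
$\pi_1(M)=\Gamma/\Lambda$.

The subgroup $\Lambda\cong\Z^2$ has finite index in the center of $G$. So $\Gamma/\Lambda$ acts
properly and cocompactly on $\bH^2\times\bH^2$. It is torsion-free, being the fundamental group of an
aspherical manifold, and so it acts freely. The quotient is homotopy equivalent to $M$.
\end{proof}

\paragraph{The Euclidean case}
Suppose now that all leaves are Euclidean. By Proposition \ref{Prop:euc}, the planes $\Pi$ form a
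smooth parallel subbundle of $E$ complementary to $\ell$. We give $\Pi$ the smooth parallel inner
product
\[
 m(v,w)=\int_{\{H\le1\}}\xi(v)\,\xi(w)\,d\xi\Big/\int_{\{H\le1\}}d\xi ,
\]
where the integrals are taken in $\Pi^*$. On a local leaf space, $\Pi$ is an oriented plane field with
a metric. By compactness of $F$, the constants in {\it 3} of Proposition \ref{Prop:euc} are uniform
once $r$ has norm one at some point.

\begin{Lem}\label{Lem:integrable}
The plane field $\Pi$ is integrable, and its integral surfaces have constant curvature.
\end{Lem}
\begin{proof}
The bracket of an oriented orthonormal frame of $\Pi$ defines a smooth parallel section $c$ of $E/\Pi$.
Suppose that $c\ne0$ on a leaf $L$. By {\it 3} of Proposition \ref{Prop:euc}, $|c|$ is bounded below on
$L$, so the closure of $L$ lies in $\{c\neq0\}$. On this open set, $\Pi$ is the kernel of a transverse
contact form normalized by $c$. Its Reeb field is a smooth parallel section of $E$ transverse to $\Pi$.
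It is bounded on $L$ by compactness, which contradicts the definition of $\Pi$. Hence $c=0$.

The Gauss curvature $\kappa$ of the integral surfaces is a smooth function on $F$ which is constant
along $\cF$. So $d\kappa$ is a bounded parallel section of $E^*$. Then $d\kappa(r(y))$ is bounded as
$r(y)$ runs through an affine plane parallel to $\Pi$. Hence $d\kappa$ vanishes on $\Pi$.
\end{proof}

The preimage of $\Pi$ in $TF$ is thus tangent to a foliation $\cW$ of codimension one, transverse to
the fibers of $p$. Over the universal cover $\tilde M$, the leaves of $\cW$ are sections of the circle
bundle. Each section gives a foliation of $\tilde M$ by $\beta$-surfaces, with a transverse metric of
constant curvature. Let
\[
 \Phi:\tilde M\longrightarrow\Sigma
\]
be its developing map, where $\Sigma$ is a sphere, the Euclidean plane or a hyperbolic plane.

On the $h$-orthogonal complements of the leaves, $d\Phi$ is uniformly bi-Lipschitz. Locally, $\Phi$ is
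a chart from a finite atlas of $F$ followed by a local isometry, so its higher derivatives are bounded
too. In particular, orthogonal lifts of paths exist for all time, and $\Phi$ is a fiber bundle. Its
fibers are connected, since $\Sigma$ is simply connected.

Let $L'$ be a $\beta$-surface belonging to a different section. The projection of one $\beta$-plane to
the normal space of another is a complex linear isomorphism. So the restriction of $\Phi$ to
$\tilde L'\cong\R^2$ is a Lipschitz local diffeomorphism, and it is $K$-quasiregular for a uniform $K$.
We refer to \cite{AIM} for the basic properties of such maps.

\begin{Lem}\label{Lem:flat}
The surface $\Sigma$ is the Euclidean plane.
\end{Lem}
\begin{proof}
The Liouville theorem for quasiregular maps excludes the hyperbolic plane.

Suppose that $\Sigma$ is a sphere. Choose a smooth map $u:[0,1]^2\to\Sigma$ of degree one which sends
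the boundary to a point $o$, and let $L=\Phi^{-1}(o)$. Lift the paths $t\mapsto u(s,t)$ orthogonally,
starting at the points of $L$. This gives a smooth family of universal coverings
\[
 \Psi_{s,t}:\tilde L\longrightarrow\Phi^{-1}(u(s,t)),
\]
whose derivatives in $s$ and $t$ are uniformly bounded.

Fix $x\ne y$ in $\tilde L$. The difference of their positions in the affine chart $r$ given by
$\Psi_{s,t}$ is a non-zero vector in $\Pi\cong T_{u(s,t)}\Sigma$, defined up to a positive factor. We
obtain a nowhere vanishing section of $u^*T\Sigma$. As $T\Sigma$ has Euler number two, this section
winds twice in $T_o\Sigma$ along the boundary of the square.

On the other hand, along the boundary the maps $\Psi_{s,t}$ lift continuously to maps of $\tilde L$ which
move all points by a bounded distance. So the section is $r(y)-r(x)+O(1)$ there. If $y$ is far from $x$,
its winding number is zero. This is a contradiction.
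\end{proof}

\begin{Prop}\label{Prop:E}
If all leaves are Euclidean, then {\rm(E)} holds.
\end{Prop}
\begin{proof}
Since $\Sigma=\R^2$, the fibers of $\Phi$ are simply connected. So they are planes, $\tilde M\cong\R^4$,
and $M$ is aspherical.

Let $L$ be a fiber and let $x\in L$. Choose another section whose $\beta$-plane at $x$ is $h$-orthogonal
to $L$, and let $\Phi':\tilde M\to\R^2$ be its developing map. By the Sto\"\i low factorization,
$\Phi'|_L$ is a $K$-quasiconformal homeomorphism of the plane followed by an entire function. This
function has no critical points, and it has polynomial growth because $\Phi'$ is Lipschitz. Hence it is
affine, and $\Phi'|_L$ is $K$-quasiconformal.

The derivative of $\Phi'|_L$ at $x$ is bounded below, and its second derivatives are bounded. The
distortion estimate for quasiconformal maps therefore gives
\[
 |\Phi'(y)-\Phi'(x)|\geq c\,d_L(x,y)^{1/K}\qquad\text{whenever } d_L(x,y)\geq1,
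\]
with a uniform constant $c>0$. Since $\Phi'$ is Lipschitz on $\tilde M$, a ball of radius $R\geq 1$ meets
each fiber of $\Phi$ in a set of intrinsic diameter $O(R^K)$, and hence of area $O(R^{2K})$. The image of
the ball under $\Phi$ has area $O(R^2)$. So the ball has volume $O(R^{2K+2})$.

Thus $\pi_1(M)$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gr}.
\end{proof}

Propositions \ref{Prop:H} and \ref{Prop:E} complete the proof of Theorem \ref{Thm:main}.

\paragraph{Consequences}

\begin{Cor}\label{Cor:iff}
Let $M$ be a closed space-time orientable self-dual four-manifold which is not aspherical, for example a
simply connected one. Then its metric is Zollfrei if and only if it is conservative.
\end{Cor}
\begin{proof}
Combine Theorem \ref{Thm:main} with Lemma \ref{Lem:necessary}.
\end{proof}

\begin{Cor}
A closed oriented four-manifold with a conservative self-dual metric has $\tau=0$ and $\chi\geq0$. There is
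no such metric on the K3 surface, on $\CP^2\#\overline{\CP^2}$, or on a connected sum of two or more copies
of $S^2\times S^2$.
\end{Cor}
\begin{proof}
We may pass to a finite cover. In the case (E), a finite cover is homotopy equivalent to a nilmanifold, so
$\chi=\tau=0$. Compact quotients of $\bH^2\times\bH^2$ have $\tau=0$ and $\chi>0$ by the Chern-Weil formulas,
and the same holds for $S^2\times S^2$. The manifolds listed are simply connected and not homeomorphic to
$S^2\times S^2$.
\end{proof}

\section{Concluding remarks}

\paragraph{The condition on the screen}
An energy alone does not suffice in Theorem \ref{Thm:main}. Regard the standard $S^2\times S^2$ as the space
of oriented two-planes in $\R^4$, and remove the planes which contain $e_1$ and those contained in
$e_1^\perp$. The matrix $\operatorname{diag}(2,1,1,1)$ acts conformally, freely and properly on what remains,
with quotient $S^1\times\RP^3$.

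The momentum of a null geodesic under $\SL(4,\R)$ is a matrix of rank one. Its lower $3\times3$ block is
invariant under the deck group, and vanishes only for geodesics lying in the removed set. So the norm of this
block is an energy. Almost all null geodesics of the quotient are closed and have conjugate points. However,
the manifold is neither Zollfrei nor aspherical.

\paragraph{Unbounded metrics}
The unconditional problem on $S^2\times S^2$ remains open. By Theorem \ref{Thm:bounded} and Lemma
\ref{Lem:necessary}, it is equivalent to the statement that self-duality on this manifold bounds the transport
of frequency and polarization. A natural intermediate question is:
\begin{itemize}
\item Is every self-dual metric on $S^2\times S^2$ with complete null geodesics Zollfrei?
\end{itemize}

\paragraph{Moduli in the aspherical cases}
In the case (H) we have determined the foliation by $\beta$-surfaces, but not the conformal structure, which
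also depends on the circle fibration $F\to M$. In the case (S) the corresponding freedom is the
infinite-dimensional moduli space of LeBrun and Mason. It would be interesting to know whether every structure
of type (H) is conformally flat.

\begin{thebibliography}{99}
\bibitem{AIM} K.~Astala, T.~Iwaniec, G.~Martin, {\it Elliptic Partial Differential Equations and Quasiconformal
 Mappings in the Plane}, Princeton Univ. Press (2009).
\bibitem{Can} A.~Candel, Uniformization of surface laminations, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 26}
 (1993), 489--516.
\bibitem{Carr} Y.~Carri\`ere, Autour de la conjecture de L.~Markus sur les vari\'et\'es affines, Invent. Math.
 {\bf 95} (1989), 615--628.
\bibitem{Co} A.~Connes, A survey of foliations and operator algebras, Proc. Sympos. Pure Math. {\bf 38},
 Part 1 (1982), 521--628.
\bibitem{DW} M.~Dunajski, S.~West, Anti-self-dual conformal structures in neutral signature,
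 arXiv:math/0610280.
\bibitem{Gh} \'E.~Ghys, Flots d'Anosov dont les feuilletages stables sont diff\'erentiables, Ann. Sci. \'Ecole
 Norm. Sup. (4) {\bf 20} (1987), 251--270.
\bibitem{Gr} M.~Gromov, Groups of polynomial growth and expanding maps, Publ. Math. IH\'ES {\bf 53} (1981),
 53--78.
\bibitem{Gu} V.~Guillemin, {\it Cosmology in $(2+1)$-Dimensions, Cyclic Models, and Deformations of $M_{2,1}$},
 Ann. of Math. Studies {\bf 121}, Princeton Univ. Press (1989).
\bibitem{HN} P.~Hartman, L.~Nirenberg, On spherical image maps whose Jacobians do not change sign, Amer. J. Math.
 {\bf 81} (1959), 901--920.
\bibitem{Ka} H.~Kamada, Compact scalar-flat indefinite K\"ahler surfaces with Hamiltonian $S^1$-symmetry,
 Comm. Math. Phys. {\bf 254} (2005), 23--44.
\bibitem{Kan} M.~Kanai, Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations,
 Ergodic Theory Dynam. Systems {\bf 8} (1988), 215--239.
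\bibitem{LM} C.~LeBrun, L.~J.~Mason, Nonlinear gravitons, null geodesics, and holomorphic disks, Duke Math. J.
 {\bf 136} (2007), 205--273; arXiv:math/0504582.
\bibitem{Mo} C.~C.~Moore, The Mautner phenomenon for general unitary representations, Pacific J. Math. {\bf 86}
 (1980), 155--169.
\bibitem{Na} F.~Nakata, Wave equations and the LeBrun-Mason correspondence, arXiv preprint (2009).
\bibitem{Pa} R.~S.~Palais, A global formulation of the Lie theory of transformation groups, Mem. Amer. Math. Soc.
 {\bf 22} (1957).
\bibitem{Sa} D.~Salamon, Uniqueness of symplectic structures, arXiv:1211.2940.
\bibitem{Su} D.~Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds, Invent. Math.
 {\bf 36} (1976), 225--255.
\bibitem{Tod} K.~P.~Tod, Indefinite conformally-ASD metrics on $S^2\times S^2$, Twistor Newsletter {\bf 36} (1993).
\end{thebibliography}

\end{document}
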